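\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\f{\mathfrak{f}}
\def\Ker{{\rm Ker}}
\def\lp{(\!(}
\def\rp{)\!)}

\begin{document}

\title[Second homology of parafree Lie algebras]{An elementary approach to the second homology of parafree Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given for two theorems of Ivanov, Mikhailov and Zaikovskii: their explicit countably generated Lie algebra is parafree and has nonzero $H_2$, and the completed free Lie ring of rank two has a nonzero $2$-divisible class in $H_2$, so that its cohomological dimension exceeds two. The homology classes are detected by reading the coefficients of the words $ab^n$ and $b^na$ in a noncommutative power series. The only homological tools are the definition of ${\rm Tor}$ and its long exact sequence.
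\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Historical remarks.}
The parafree groups of G. Baumslag \cite{Baumslag} are residually nilpotent groups which cannot be told from a free group by their lower central quotients. Homology can sometimes tell them apart: A.K. Bousfield \cite{Bousfield} showed that the pronilpotent completion of a free group of rank two has uncountable $H_2$. S.O. Ivanov and R. Mikhailov \cite{IM} constructed cycles in this completion and detected them in the completed lamplighter group. Together with A. Zaikovskii \cite{IMZ} they carried this method over to Lie algebras, and obtained the two theorems which are the subject of this note.

Several related results have appeared since. Y. F\'elix and A. Murillo \cite{FM} proved that $H_2$ of a completed free Lie algebra over $\Q$ of rank at least two has uncountable dimension, by estimating ranks of infinite matrices. M. Basok, Ivanov and Mikhailov \cite{BIM} studied cotorsion properties of $H_2$ of free pronilpotent completions. V. Ionin and Mikhailov \cite{IoM} constructed finitely generated parafree Lie rings with nonzero torsion $H_2$, by a method which requires that the ground ring is not a field.

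\subsection*{Parafree Lie algebras.}
Let $\g$ be a Lie algebra over a commutative ring $R$, with lower central series $\gamma_n(\g)$ and enveloping algebra $U(\g)$. As in \cite{IMZ}, we set
$$\gamma_\omega(\g)=\bigcap_n\gamma_n(\g),\qquad \hat\g=\varprojlim \g/\gamma_n(\g),\qquad H_i(\g,R)={\rm Tor}_i^{U(\g)}(R,R).$$
The cohomological dimension of $\g$ is the projective dimension of the trivial $U(\g)$-module $R$. One calls $\g$ {\it parafree} if $\gamma_\omega(\g)=0$ and some homomorphism from a free Lie algebra to $\g$ becomes an isomorphism modulo $\gamma_n$ for every $n$.

In a Lie algebra with a distinguished element $b$ we write $D$ for the derivation $Du=[u,b]$. Let $K$ be any field of characteristic $2$. The Lie algebra $\b$ of \cite{IMZ} is given over $K$ by generators $a,b,x_i,y_i$ and relations
$$x_i=D^2a+D^{2^i}x_{i+1},\qquad y_i=[Da,a]+D^{2^i}y_{i+1}\qquad (i\geq 1).$$
We prove both main results of \cite{IMZ}, the second in a slightly stronger form.

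\medskip

\noindent{\bf Theorem A.} {\it The quotient $\a=\b/\gamma_\omega(\b)$ is a parafree Lie algebra with $H_2(\a,K)\ne 0$.}

\medskip

\noindent{\bf Theorem B.} {\it If $\f$ is the free Lie algebra of rank two over $\Z$, then $H_2(\hat\f,\Z)$ has an uncountable divisible subgroup, and in particular a nonzero $2$-divisible element. The cohomological dimension of $\hat\f$ is at least three.}

\medskip

In \cite{IMZ} a class is shown to be nonzero in several steps. It is described by Ellis's theorem on the non-abelian exterior square and mapped to a completed lamplighter Lie algebra. The homology of that algebra is computed by a spectral sequence, and the resulting coinvariants are compared with an exterior square over rational functions. Here all of this is replaced by one bilinear map on the augmentation ideal (Lemma \ref{key}). The map exists because an element of $U(\hat\f)$ may involve infinitely many of the words $ab^n$, but only finitely many of the words $b^n$. Parafreeness is obtained in \cite{IMZ} from Hopf's formula and a Lie version of Stallings' theorem; \cite{IoM} takes the same route for presentations of this type. We need neither: the relations of $\b$ can be solved in $\hat\f$, and the solution supplies the inverse isomorphisms (Lemma \ref{parafree}).

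The other ideas come from the earlier work. Our cycles are those of \cite{IM, IMZ}, and so is the idea that an irrational power series obstructs their vanishing. Divisibility is obtained as in \cite{IMZ}, by discarding finitely many terms of a series; compare also \cite[Remark 1.3]{BIM}. No result of these papers is assumed below.

\section{Proofs}

From now on $R$ is an integral domain with field of fractions $k$, and $\f=\bigoplus_{n\geq1}\f_n$ is the free Lie algebra over $R$ on $a,b$, graded by degree. Thus $\hat\f=\prod_{n\geq 1}\f_n$.

For a Lie algebra $\g$ over $R$, let $I$ be the augmentation ideal of $U=U(\g)$. Applying the sequence $0\to I\to U\to R\to 0$ in each variable of ${\rm Tor}$ gives the standard natural identification
$$H_2(\g,R)={\rm Tor}_1^U(I,R)=\Ker(I\otimes_U I\to I),$$
where the last map is multiplication. So if $a,b,r,s\in\g$ satisfy $[r,a]+[s,b]=0$, we have a class
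$$z(r,s)=r\otimes a-a\otimes r+s\otimes b-b\otimes s\ \in\ H_2(\g,R).$$

\subsection{Homology of subalgebras of the completion}

\begin{lemma}\label{key}
Let $\g$ be a Lie algebra with $\f\subseteq\g\subseteq\hat\f$. Suppose that $r=\sum_{n\geq0} c_nD^na$, where $c_n\in R$, and $s$ are elements of $\g$ with $[r,a]+[s,b]=0$. If the series $p=\sum c_nt^n\in k\lp t\rp$ does not lie in $k(t)$, then $z(r,s)\neq0$ in $H_2(\g,R)$.
\end{lemma}

\begin{proof}
Expanding brackets as commutators in each degree gives an algebra homomorphism from $U=U(\g)$ to the ring $R\langle\!\langle a,b\rangle\!\rangle$ of noncommutative power series. For $u\in U$ let $(u\,|\,m)$ be the coefficient of the word $m$ in the image of $u$, and put
$$\alpha(u)=\sum_{n\geq0}(u\,|\,ab^n)\,t^n,\qquad
\beta(u)=\sum_{n\geq0}(u\,|\,b^na)\,t^n,\qquad
\chi(u)=\sum_{n\geq0}(u\,|\,b^n)\,t^n.$$
Elements of $I$ have no constant term. The nonempty prefixes of $ab^n$ are the words $ab^i$, and the nonempty suffixes of $b^na$ are the words $b^ia$. Therefore
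\begin{equation}\label{balanced}
\alpha(uw)=\alpha(u)\chi(w),\qquad \beta(wu)=\chi(w)\beta(u)\qquad (u\in I,\ w\in U).
\end{equation}

The map $\chi$ is the algebra homomorphism given by $a\mapsto0$, $b\mapsto t$. This substitution kills every bracket, so $\chi(\g)\subseteq Rt$. Since $\g$ generates $U$, {\it every $\chi(w)$ is a polynomial}. By \eqref{balanced}, there is then a well-defined map
$$\Phi\colon I\otimes_UI\longrightarrow k\lp t\rp\otimes_{k(t)}k\lp t\rp,\qquad u\otimes v\longmapsto\alpha(u)\otimes\beta(v).$$

We have $\alpha(a)=\beta(a)=1$ and $\alpha(b)=\beta(b)=0$. Also $\alpha(r)=p$, because $D^na$ is $ab^n$ plus a combination of words beginning with $b$. Hence
$$\Phi(z(r,s))=p\otimes 1-1\otimes\beta(r).$$
This tensor is nonzero, since its left factors $p$ and $1$ are linearly independent over the field $k(t)$.
\end{proof}

\subsection{Proof of Theorem A}
Here $R=k=K$.

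\begin{lemma}\label{parafree}
The algebra $\a$ is parafree. It embeds in $\hat\f$ by a map which fixes $a,b$ and under which
$$x_1=\sum_{j\geq1}D^{2^j}a,\qquad y_1=\sum_{j\geq1}D^{2^j-2}[Da,a].$$
\end{lemma}

\begin{proof}
The operators $T_i=\sum_{j\geq i}D^{2^j-2^i}$ on $\hat\f$ satisfy $T_i=1+D^{2^i}T_{i+1}$. So
$$a\mapsto a,\qquad b\mapsto b,\qquad x_i\mapsto T_iD^2a,\qquad y_i\mapsto T_i[Da,a]$$
defines a homomorphism $\varphi\colon\b\to\hat\f$. For each $n$ the composite
$$\f/\gamma_n(\f)\longrightarrow\b/\gamma_n(\b)\overset{\varphi}{\longrightarrow}\hat\f\Big/\prod_{m\geq n}\f_m=\f/\gamma_n(\f)$$
fixes $a$ and $b$, so it is the identity. The first arrow is onto: all $x_i,y_i$ lie in $\gamma_2(\b)$, and a nilpotent Lie algebra is generated by any set which spans its abelianization. Hence both arrows are isomorphisms.

Since $\gamma_n(\a)=\gamma_n(\b)/\gamma_\omega(\b)$, we have $\gamma_\omega(\a)=0$, and the first isomorphism shows that $\a$ is parafree. The second shows that $\Ker\,\varphi=\gamma_\omega(\b)$, so $\varphi$ induces the required embedding.
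\end{proof}

In characteristic $2$ the square of a derivation is a derivation. Thus, if $m$ is a power of $2$,
$$D^m[D^ma,a]=[D^{2m}a,a]+[D^ma,D^ma]=[D^{2m}a,a].$$
By induction, $[D^{2^j}a,a]=D^{2^j-1}[Da,a]$ for all $j\geq 0$. Summing over $j\geq1$ gives $[x_1,a]=Dy_1$, that is, $[x_1,a]+[y_1,b]=0$ in $\a\subseteq\hat\f$.

The series $p=\sum_{j\geq1}t^{2^j}$ is not rational. Indeed, let $q$ be a nonzero polynomial. Whenever $2^{j-1}>\deg q$, the summand $qt^{2^j}$ of $qp$ shares no monomial with any other summand, so $qp$ is not a polynomial. By Lemma \ref{key}, $z(x_1,y_1)\ne0$ in $H_2(\a,K)$. \qed

\subsection{Proof of Theorem B}
Here $R=\Z$ and $k=\Q$. Following \cite[Lemma 4.1]{IM}, for $n\geq 1$ put
$$s_n=\sum_{i=1}^n(-1)^i[D^{2n-i}a,D^{i-1}a]\in\f_{2n+1}.$$
By the Leibniz rule, $Ds_n$ telescopes to $-[D^{2n}a,a]+(-1)^n[D^na,D^na]$. Hence $[D^{2n}a,a]+[s_n,b]=0$, and we obtain a homomorphism of abelian groups
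$$\zeta\colon\prod_{n\geq1}\Z\longrightarrow H_2(\hat\f,\Z),\qquad \zeta(c)=z\Big(\sum_nc_nD^{2n}a,\ \sum_nc_ns_n\Big).$$
Its kernel is countable, because by Lemma \ref{key} the map $c\mapsto\sum c_nt^{2n}$ embeds it in $\Q(t)$. If $c$ has finite support, then $\zeta(c)=0$. Indeed, this class comes from $H_2(\f,\Z)$, which vanishes because the augmentation ideal of $U(\f)=\Z\langle a,b\rangle$ is a free module on $a,b$.

Let $E$ be the group of sequences $c$ such that each positive integer divides all but finitely many $c_n$. It contains every sequence with $c_n\in\{0,n!\}$ for all $n$, so $E$ and $\zeta(E)$ are uncountable. Given $c\in E$ and $m\geq1$, replace by zero the finitely many terms of $c$ which $m$ does not divide. The result has the form $mc'$ with $c'\in E$, and $\zeta(c)=m\zeta(c')$. Thus $\zeta(E)$ is divisible.

Finally, suppose that $\Z$ has a projective resolution $0\to P_2\to P_1\to P_0$ over $U=U(\hat\f)$. Then $H_2(\hat\f,\Z)$ is a subgroup of $\Z\otimes_UP_2$, which is a direct summand of a free abelian group. This is impossible, since a free abelian group has no nonzero divisible subgroup. \qed

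\begin{thebibliography}{9}

\bibitem{BIM} M. Basok, S.O. Ivanov, R. Mikhailov, {\it Homology of the pronilpotent completion and cotorsion groups}, arXiv:2107.01485.

\bibitem{Baumslag} G. Baumslag, {\it Groups with the same lower central sequence as a relatively free group. I. The groups}, Trans. Amer. Math. Soc. {\bf 129} (1967), 308--321.

\bibitem{Bousfield} A.K. Bousfield, {\it Homological localization towers for groups and $\pi$-modules}, Mem. Amer. Math. Soc. {\bf 10} (1977), no. 186.

\bibitem{FM} Y. F\'elix, A. Murillo, {\it Homology of the completion of a Lie algebra}, arXiv:2104.06025.

\bibitem{IoM} V. Ionin, R. Mikhailov, {\it The Parafree Conjecture for Lie rings and associative algebras}, arXiv:2608.20570.

\bibitem{IM} S.O. Ivanov, R. Mikhailov, {\it A finite $\Q$-bad space}, Geom. Topol. {\bf 23} (2019), 1237--1249.

\bibitem{IMZ} S.O. Ivanov, R. Mikhailov, A. Zaikovskii, {\it Homological properties of parafree Lie algebras}, J. Algebra {\bf 560} (2020); arXiv:1908.04608.

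\end{thebibliography}

\end{document}
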